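\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\begin{document}

\begin{center}
{\bf Symmetry reduction, exact solutions and classification of the difference equations $u_n=aM_1/(1+bM_2)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider the difference equations $u_n=aM_1/(1+bM_2)$ of any order, where $M_1$ and $M_2$ are arbitrary Laurent monomials in the earlier terms. We find all those that have zero algebraic entropy for generic $a$ and $b$. They form three families, which are solved by one product formula. We also obtain the classification for variable coefficients, and for $u_n=M_1R(M_2)$ with $R$ a generic rational function.
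\end{abstract}

\section{Introduction}

Solutions of
\begin{equation}\label{src}
u_n=\frac{au_{n-2}}{1+bu_{n-1}u_{n-2}}
\end{equation}
were given by Cinar \cite{Ci} and Aloqeili \cite{Al} under restrictions on the coefficients. Stevi\'c \cite{St04} explained such formulas by a linearization, and Bajo and Liz \cite{BL} described the real dynamics. Folly-Gbetoula \cite{FG} used a scaling symmetry of (\ref{src}) to derive a single formula for all real $a$ and $b$. Many related equations have been solved by substitutions or by symmetries, for example
\begin{itemize}
\item $u_n=u_{n-k}/(a+bu_{n-1}\cdots u_{n-k})$, by Stevi\'c \cite{St12};
\item $u_n=u_{n-3}u_{n-4}/\big(u_{n-1}(a_n+b_nu_{n-2}u_{n-3}u_{n-4})\big)$, by Stevi\'c, Dibl\'ik, Iri\v canin and \v Smarda \cite{SDIS};
\item $u_n=u_{n-4m}/(a_n+b_nu_{n-4}u_{n-8}\cdots u_{n-4m})$, by Folly-Gbetoula \cite{FG23};
\item $u_n=u_{n-1}u_{n-4}/(a_nu_{n-3}+b_nu_{n-2}u_{n-4})$, by Murovhi, Folly-Gbetoula and Anani \cite{MFA}.
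\end{itemize}
After renaming the coefficients, each of these has the form
\begin{equation}\label{main}
u_n=\frac{a_n\prod_{j=1}^ku_{n-j}^{\alpha_j}}{1+b_n\prod_{j=1}^ku_{n-j}^{e_j}},\qquad n\ge0,
\end{equation}
with integer exponents, $(e_1,\dots,e_k)\ne0$, $(\alpha_k,e_k)\ne(0,0)$ and $a_nb_n\neq0$. In every case the degree of $u_n$, as a function of the initial values, grows polynomially.

These papers treat particular choices of exponents. Our aim is to find \emph{all} the exponents, in every order, for which the degrees grow subexponentially, and to solve the resulting equations. This growth condition is the algebraic entropy test for integrability of Bellon and Viallet \cite{BV}. The equations that pass it reduce to known linear and bilinear recurrences. The main new result is that there are no others.

The closest classification known to us is that of Fordy and Hone \cite{FH}. They considered cluster recurrences, which have palindromic exponents, unit coefficients and the Laurent property, and deduced from conjectures on tropical degrees that four families have zero entropy. Galashin and Pylyavskyy \cite{GP} studied the corresponding question for bipartite quivers. We do not assume the Laurent property, palindromic exponents or even invertibility. On the other hand, our constant coefficients are generic, so our theorem does not contain those results.

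\subsection{Overview of symmetry reduction and degree growth}

For $h(z)=\sum_j h_jz^j$ we write
\[
u_n^{[h]}=\prod_ju_{n-j}^{h_j},\qquad (ht)_n=\sum_jh_jt_{n-j}.
\]
Put
\[
p=1-\sum_j\alpha_jz^j,\qquad e=\sum_je_jz^j,\qquad q=p+e,\qquad A_n=\frac1{a_n},\qquad B_n=\frac{b_n}{a_n}.
\]
Then $p(0)=q(0)=1$, $p\neq q$, $k=\max(\deg p,\deg q)$, and (\ref{main}) becomes
\begin{equation}\label{sym}
A_nu_n^{[p]}+B_nu_n^{[q]}=1.
\end{equation}
With $v_n=b_nu_n^{[e]}$, the two terms on the left are $1/(1+v_n)$ and $v_n/(1+v_n)$.

The coefficients are complex, and the initial values $u_{-k},\dots,u_{-1}$ are indeterminates unless we say otherwise. Since the right side of (\ref{main}) depends on $u_{n-k}$, any $k$ consecutive terms are algebraically independent. In particular $v_n$ is never constant.

\begin{dfn}
The degree of a rational function is the larger of the total degrees of its numerator and denominator in lowest terms. An equation has \emph{zero entropy} if $\limsup_n(\deg u_n)^{1/n}\le1$.
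\end{dfn}

We call an integer polynomial with constant term $1$ \emph{cyclotomic} if all its roots are roots of unity. By Kronecker's theorem, this holds as soon as the reciprocals of its roots lie in the closed unit disc.

Let $g=\gcd(p,q)$, with $g(0)=1$, and write $p=gp^\circ$, $q=gq^\circ$. If $g\beta=0$, then $u_n\mapsto\exp(\varepsilon\beta_n)u_n$ is a one-parameter group of Lie symmetries of (\ref{sym}); see \cite{Hy} for background. The invariant $w_n=u_n^{[g]}$ satisfies the \emph{reduced equation}
\begin{equation}\label{red}
A_nw_n^{[p^\circ]}+B_nw_n^{[q^\circ]}=1,
\end{equation}
of order $k^\circ=k-\deg g\geq 1$. For (\ref{src}) we have $p=1-z^2$ and $q=g=1+z$, which gives the symmetry and the invariant of \cite{FG}.

\begin{lem}\label{L:red}
If (\ref{sym}) has zero entropy, then $g$ is cyclotomic and (\ref{red}) has zero entropy.
\end{lem}

\begin{proof}
Let $g(1/\zeta)=0$ and $\beta_n=\zeta^n$. By the symmetry, $u_n$ is homogeneous of weight $\beta_n$ when the initial values have weights $\beta_{-k},\dots,\beta_{-1}$. Comparing the leading monomials of its numerator and denominator gives
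\begin{equation}\label{beta}
|\beta_n|\le2\deg u_n\cdot\max_{-k\le i<0}|\beta_i|.
\end{equation}
Hence $|\zeta|\le1$, and $g$ is cyclotomic. Replacing the last $k^\circ$ initial values by $w_{-k^\circ},\dots,w_{-1}$ is an invertible monomial change of variables, so it alters degrees by a bounded factor. As $w_n$ is a fixed monomial in $u_n,\dots,u_{n-k}$, the second claim follows.
\end{proof}

\section{Main results}

We say that (\ref{sym}) is of type I, II or III if $p/q=P/Q$ for a pair in the following table, possibly after interchanging $(A_n,p)$ and $(B_n,q)$. Here $r\ne s$ are positive integers, and in type III $r,s\le N/2$.
\begin{center}\small
\begin{tabular}{c|c|c|l}
 & $P$ & $Q$ & recurrence for $\tau$\\ \hline
I & $1-z^r$ & $1$ & $\tau_n=A_n\tau_{n-r}+B_n$\\
II & $1-z^r$ & $1-z^s$ & $\tau_n=A_n\tau_{n-r}+B_n\tau_{n-s}$\\
III & $(1-z^r)(1-z^{N-r})$ & $(1-z^s)(1-z^{N-s})$ & $\tau_n\tau_{n-N}=A_n\tau_{n-r}\tau_{n-N+r}+B_n\tau_{n-s}\tau_{n-N+s}$
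\end{tabular}
\end{center}
The last line is the Gale--Robinson recurrence. As $z\to\infty$, the ratio $p/q$ tends to $1$ in type III, and to $0$ or $\infty$ in types I and II.

For constant coefficients, the quantity
\[
C=A^{q^\circ(1)}B^{-p^\circ(1)}
\]
is unchanged by rescaling $w$. Its two exponents are not both zero, because $p^\circ$ and $q^\circ$ are coprime. We call $(a,b)$ \emph{nonresonant} if $C$ is transcendental, or if $a,b>0$ and neither $C$ nor $1/C$ is an algebraic integer. Every algebraically independent pair is nonresonant, and so is $(2/3,5/7)$, whatever the exponents.

\begin{thm}\label{T:class}
Consider (\ref{main}), with any order and any exponents.
\begin{itemize}
\item[(a)] Let the coefficients be constant and nonresonant. The equation has zero entropy if and only if $p$ is cyclotomic and the equation is of type I, II or III. In that case $\deg u_n$ grows at most polynomially for all nonzero constants $a,b$.
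\item[(b)] The equation has zero entropy for all nonzero sequences $a_n,b_n$ if and only if $p$ is cyclotomic and the equation is of type I or II.
\item[(c)] Let $e_k\ne0$, and let $a_n,b_n$ be any given positive sequences. The equation has zero entropy if and only if $p$ is cyclotomic and the equation is of type I or II.
\end{itemize}
\end{thm}

We first solve the equations in the table, and then prove that the table is complete.

\subsection{Exact solutions}

Set $u_n=1$ for $n<-k$. Then $u_n^{[h]}$ is a finite product for every $h\in\Z[[z]]$, and $(u^{[h]})^{[h']}=u^{[hh']}$.

\begin{thm}\label{T:sol}
Let (\ref{sym}) be of type I, II or III, and write $P/p=\sum_{j\ge0}c_jz^j$. Put $\tau_n=u_n^{[-p/P]}$ for $n<0$, and define $\tau_n$ for $n\ge0$ by the recurrence in the table. Then
\begin{equation}\label{sol}
u_n=\prod_{j=0}^{n+k}\tau_{n-j}^{-c_j}.
\end{equation}
For nonzero numerical initial values, the solution exists up to time $n$ exactly when $\tau_0,\dots,\tau_n$ are nonzero, and (\ref{sol}) then holds.

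Suppose also that $p$ is cyclotomic, and that the coefficients are constant if the type is III. Then $\deg u_n$ grows at most polynomially.
\end{thm}

In type I, for $n=mr+i$ with $0\le i<r$, iteration gives
\[
\tau_n=\tau_{i-r}\prod_{l=0}^mA_{lr+i}+\sum_{l=0}^mB_{lr+i}\prod_{j=l+1}^mA_{jr+i}.
\]
In type II, $\tau_n$ is obtained from a product of companion matrices. For type III we use the following result.

\medskip\noindent
{\bf Speyer's theorem} \cite[Main Theorem]{Sp}. \emph{Let $\mathcal L$ be the set of $(l,i,j)\in\Z^3$ with $l+i+j$ even. Let $H:\Z^2\to\Z$ satisfy $(H(i,j),i,j)\in\mathcal L$, change by $\pm1$ between adjacent points, and satisfy $H(i,j)+|i|+|j|\to\infty$. Assign indeterminate values to $f$ on the surface $l=H(i,j)$, and define $f$ at the points of $\mathcal L$ above it by}
\begin{equation}\label{oct}
f(l+1,i,j)f(l-1,i,j)=f(l,i+1,j)f(l,i-1,j)+f(l,i,j+1)f(l,i,j-1).
\end{equation}
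\emph{Then each value of $f$ is a sum of Laurent monomials in the initial values, indexed by the perfect matchings of an explicit planar graph, and every exponent lies between $-1$ and $3$.}
\medskip

For the Gale--Robinson recurrence, the embedding in the next proof is due to Propp (see \cite{Sp}) and the quadratic bound is known \cite[Theorem 6.8]{Ma}. We need a version with two components for Section \ref{S:R}.

\begin{lem}\label{L:oct}
Let $0<r,s<N$. Let $\tau^0,\tau^1$ be sequences of nonzero rational functions such that, for $n\geq0$ and $\chi\in\Z/2\Z$,
\begin{equation}\label{two}
\tau^\chi_n\tau^{\chi-1}_{n-N}=A_{(\chi)}\tau^\chi_{n-r}\tau^{\chi-1}_{n-N+r}+B_{(\chi)}\tau^\chi_{n-s}\tau^{\chi-1}_{n-N+s},
\end{equation}
with nonzero constants $A_{(\chi)},B_{(\chi)}$. Then $\deg\tau_n^\chi=O(n^2)$.
\end{lem}

\begin{proof}
Fix $n\geq 0$. On $\mathcal L$ put
\[
\iota=n+\tfrac12\big(Nl+(N-2r)i+(N-2s)j\big),\qquad \chi=\tfrac12(l+i+j).
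\]
Choose nonzero $\lambda_\chi,\lambda'_\chi$ for $\chi\in\Z$ with $\lambda_\chi/\lambda_{\chi-1}=A_{(\chi)}$ and $\lambda'_\chi/\lambda'_{\chi-1}=B_{(\chi)}$. Substitution shows that $f=\lambda_\chi^i(\lambda'_\chi)^j\tau_\iota^\chi$ satisfies (\ref{oct}) whenever $\iota(l+1,i,j)\ge0$.

The points with $-N\le\iota<0$ form a surface $l=H(i,j)$. Let $\rho=\max(|N-2r|,|N-2s|)/N$, so that $\rho<1$. Adjacent values of $H$ differ by an odd integer of modulus less than $2+\rho$, hence by $\pm1$. Also
\[
H(i,j)\ge-2n/N-2-\rho(|i|+|j|).
\]
So Speyer's theorem applies. His formula may be specialized to our initial values, since no value of $f$ vanishes.

The value $f(0,0,0)=\tau_n^0$ depends only on the surface points with $H(i,j)+|i|+|j|\le0$. There are $O(n^2)$ of these. Each carries a constant multiple of one of the $2N$ initial values, and occurs with bounded exponent. Hence $\deg\tau^0_n=O(n^2)$, and the same holds for $\tau^1$ by symmetry.
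\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sol}]
Define $\tau_n=u_n^{[-p/P]}$ for all $n$. Then $\tau^{[-P]}=u^{[p]}$, $\tau^{[-Q]}=u^{[q]}$ and $\tau^{[-P/p]}=u$. The first two identities turn (\ref{sym}) into the recurrence in the table, and the third is (\ref{sol}). That recurrence gives $\tau_n$ as $A_n(1+v_n)$ times a monomial in earlier terms, which proves the claim about numerical values.

In types I and II, $\tau_n$ is a linear combination of finitely many fixed monomials, so its degree is bounded. In type III, Lemma \ref{L:oct} with $\tau^0=\tau^1=\tau$ gives $\deg\tau_n=O(n^2)$, and its proof expresses $\tau_n$ as a sum over perfect matchings. If $p$ is cyclotomic, the $c_j$ grow at most polynomially. By (\ref{sol}), so does $\deg u_n$.
\end{proof}

\subsection{Zeros and poles of $v_n$}

We now bound degrees from below by counting zeros and poles along singularity patterns. This idea is due to Halburd \cite{Ha}. Our task is to control the patterns for all orders and exponents at once.

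Regard the initial values as affine coordinates on $\PP^k$. We identify an irreducible hypersurface with its order of vanishing $\nu$, and denote its degree by $\deg\nu$. The coordinate hyperplanes and the hyperplane at infinity are called \emph{boundary} divisors, and all others are \emph{interior}. Put $t_n=\nu(u_n)$ and, for $n\ge0$,
\[
\pi_n=\max(\nu(1+v_n),0),\qquad \xi_n=\max(-\nu(v_n),0),\qquad \eta_n=\max(\nu(v_n),0).
\]
At most one of these three numbers is nonzero. The orders of the two terms of (\ref{sym}) are
\begin{equation}\label{orders}
(pt)_n=\xi_n-\pi_n,\qquad (qt)_n=\eta_n-\pi_n.
\end{equation}
Consequently
\begin{equation}\label{trop}
t_n=-\pi_n-\min\Big(\sum_{j\ge1}p_jt_{n-j},\ \sum_{j\ge1}q_jt_{n-j}\Big).
\end{equation}
For an interior divisor, $t_n=0$ for $n<0$, and $t_n$ remains zero until the first index with $\pi_n>0$.

There are unique series $T^*,\xi^*,\eta^*\in\Z[[z]]$ with
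\begin{equation}\label{free}
pT^*=\xi^*-1,\qquad qT^*=\eta^*-1,
\end{equation}
such that $\xi^*$ and $\eta^*$ have nonnegative coefficients, no constant term, and no power of $z$ in common. Indeed, these conditions say that the coefficients of $T^*$ obey (\ref{trop}) with zero initial values, $\pi_0=1$ and $\pi_n=0$ for $n>0$. In particular, uniqueness also holds modulo any power of $z$.

\begin{dfn}
The equation has \emph{no return} if every boundary divisor has $\pi_n=0$ for all $n$, and every interior divisor has $\pi_n>0$ for at most one $n$.
\end{dfn}

\begin{lem}\label{L:count}
Suppose that there is no return, and let $d_n=\deg v_n$. Then
\begin{equation}\label{renew}
d_n\ge\sum_{j=1}^n\xi_j^*d_{n-j},\qquad d_n\ge\sum_{j=1}^n\eta_j^*d_{n-j}.
\end{equation}
If moreover the entropy is zero, the equation is of type I or II.
\end{lem}

\begin{proof}
The zeros of $1+v_n$, the poles of $v_n$ and the zeros of $v_n$ each have total degree $d_n$:
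\[
d_n=\sum_\nu\pi_n(\nu)\deg\nu=\sum_\nu\xi_n(\nu)\deg\nu=\sum_\nu\eta_n(\nu)\deg\nu.
\]
Suppose $\pi_m(\nu)=\mu>0$. Then $\nu$ is interior and all other $\pi_n(\nu)$ vanish. By (\ref{trop}), $t_{m+j}=\mu T_j^*$, so $\xi_{m+j}=\mu\xi_j^*$ and $\eta_{m+j}=\mu\eta_j^*$. Different values of $m$ give different divisors, and summing over them proves (\ref{renew}).

If the entropy is zero, $D(x)=\sum d_nx^n$ is finite and positive for $0<x<1$. Then (\ref{renew}) gives $\xi^*(x)\le1$ and $\eta^*(x)\le1$ on this interval. Since the coefficients are nonnegative integers, each of $\xi^*,\eta^*$ is zero or a single power of $z$. Finally, $p/q=(1-\xi^*)/(1-\eta^*)$ and $p\ne q$.
\end{proof}

\subsection{Case $e_k\neq0$}

\begin{lem}\label{L:pos}
If $e_k\ne0$ and all $a_n,b_n$ are positive, there is no return.
\end{lem}

\begin{proof}
Say that $\nu$ is \emph{monomial} in $x_1,\dots,x_k$ if the order of every polynomial in these variables is the least order of its terms. Suppose this holds, and that $v=F/G$ for polynomials $F,G$ with positive coefficients. Every monomial of $G$ occurs in $F+G$, so $\nu(1+v)\le0$.

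Each $v_n$ is such a quotient in any $k$ consecutive terms preceding $u_n$. Boundary divisors are monomial in the initial values, so they have $\pi_n=0$ for all $n$.

Let $\nu$ be interior, and let $m$ be the first index with $\pi_m>0$. The function field $\kappa$ of the divisor has transcendence degree $k-1$, and is generated by the restrictions of the initial values. For $n<m$ the restriction $\bar u_n\in\kappa$ is nonzero. For $0\le n<m$, equation (\ref{sym}) gives
\[
1/\bar u_n=c\,\bar u_{n-k}^{\,p_k}+c'\,\bar u_{n-k}^{\,q_k},
\]
with nonzero $c,c'\in\C(\bar u_{n-k+1},\dots,\bar u_{n-1})$. As $p_k\ne q_k$, the element $\bar u_{n-k}$ is algebraic over $\C(\bar u_{n-k+1},\dots,\bar u_n)$. By induction, $\kappa$ is algebraic over $\C(\bar u_{m-k},\dots,\bar u_{m-1})$.

The relation $\bar v_m=-1$, with $e_k\ne0$, makes $\bar u_{m-k}$ algebraic over the field generated by $\bar u_{m-k+1},\dots,\bar u_{m-1}$. These $k-1$ elements are therefore algebraically independent. Since $\nu(u_m)=-\pi_m\ne0$, it follows that $\nu$ is monomial in $u_{m-k+1},\dots,u_m$. Hence $\pi_n=0$ for all $n>m$.
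\end{proof}

\subsection{Case $e_k=0$}

Here returns can occur even for positive coefficients. Throughout this subsection $p$ and $q$ are coprime. Note that $p_k=q_k\ne0$.

\begin{lem}\label{L:cyc}
Suppose that the coefficients are constant, that neither $C$ nor $1/C$ is an algebraic integer, and that the entropy is zero. Then $p$ and $q$ are palindromic of degree $k$, that is, $p_j=p_{k-j}$ and $q_j=q_{k-j}$ for all $j$.
\end{lem}

\begin{proof}
We first find a real-valued non-archimedean valuation $\nu_0$ on $\C$ and a real number $\theta$ such that
\begin{equation}\label{theta}
\nu_0(A)+p(1)\theta=0,\qquad \nu_0(B)+q(1)\theta>0.
\end{equation}
If $p(1)=0$, then $q(1)\neq0$, and we take the trivial valuation and $\theta=1/q(1)$. Otherwise put $\theta=-\nu_0(A)/p(1)$, so that the second expression equals $-\nu_0(C)/p(1)$. By the hypothesis on $C$, the field $\Q(C)$ has valuations in which $C$ takes either sign, and they extend to $\C$. One of them satisfies (\ref{theta}).

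Let $\beta$ be a real solution of $p\beta=0$. Extend $\nu_0$ to a valuation $\nu_\varepsilon$ on rational functions as follows: give the initial value $u_i$ the weight $\theta+\varepsilon\beta_i$, and give a polynomial the least weight of its terms.

Fix $n$ and take $\varepsilon$ small. We claim that $\nu_\varepsilon(u_j)=\theta+\varepsilon\beta_j$ for all $j\le n$. If this holds before the index $j$, then $\nu_\varepsilon(v_j)>0$ by (\ref{theta}). Therefore $\nu_\varepsilon(Au_j^{[p]})=-\nu_\varepsilon(1+v_j)=0$, which gives the claim for $j$.

On the other hand, the definition of $\nu_\varepsilon$ shows that
\[
|\nu_\varepsilon(u_n)-\nu_{\varepsilon=0}(u_n)|\le2|\varepsilon|\deg u_n\cdot\max_{-k\le i<0}|\beta_i|.
\]
Thus (\ref{beta}) holds. Applying it to the real and imaginary parts of $\zeta^n$, where $p(1/\zeta)=0$, shows that $p$ is cyclotomic. Interchanging the two terms of (\ref{sym}) shows the same for $q$.

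It follows that $z^kp(1/z)=p_kp(z)$ and $z^kq(1/z)=q_kq(z)$, with $p_k=q_k=\pm1$. The sign $-1$ would give $p(1)=q(1)=0$, contrary to coprimality.
\end{proof}

The next lemma determines what a return must look like. Its proof combines the invariant volume form with the Steinberg relation for the tame symbol \cite{Mi}. The matrix $\omega$ below plays the role of the invariant two-form in \cite{FH}, and (\ref{conf}) is analogous to the conditions on coefficients in \cite{HI}.

\begin{lem}\label{L:ret}
Let $p,q$ be coprime and palindromic of degree $k$, and let $A_n,B_n$ be arbitrary nonzero sequences. Boundary divisors have $\pi_n=0$ for all $n$.

Suppose that an interior divisor has $\pi_n>0$ more than once, the first two indices being $m$ and $m+N$. Let $T,\xi',\eta'$ be the truncations of $T^*,\xi^*,\eta^*$ to powers below $z^N$. Then $\deg T=N-k$, the leading coefficient $\sigma$ of $T$ is $\pm1$, and
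\begin{equation}\label{fin}
pT=\xi'-1+\sigma z^N,\qquad qT=\eta'-1+\sigma z^N.
\end{equation}
Moreover,
\begin{equation}\label{conf}
\prod_{j=0}^NA_{m+j}^{(qT)_j}B_{m+j}^{-(pT)_j}\quad\text{is a root of unity.}
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the volume form.} Since $p_k=q_k=1$, the product $u_nu_{n-k}$ is a function of the intermediate terms. Hence
\[
\Theta=d\log u_{n-1}\wedge\dots\wedge d\log u_{n-k}
\]
is independent of $n$ up to sign. Taking $n=0$, we see that $\Theta$ has order $-1$ along boundary divisors and order $0$ along interior ones.

Suppose that $l$ monomials in $u_{n-1},\dots,u_{n-k}$, with linearly independent exponent vectors, restrict to nonzero constants on a divisor. Choose local coordinates at a general point of the divisor, in which it is given by $x_1=0$. Every form $d\log F$ is a holomorphic combination of $dx_1/x_1,dx_2,\dots,dx_k$. For each of our $l$ monomials, it is $x_1$ times such a combination. The wedge product of these $l$ forms with $k-l$ suitable forms $d\log u_{n-j}$ is a nonzero constant multiple of $\Theta$. So $\Theta$ has order at least $l-1$.

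Thus $l=0$ on a boundary divisor and $l\le1$ on an interior one. If $\pi_n>0$, then $v_n$ restricts to $-1$. This proves the first assertion.

\emph{Step 2: a telescoping identity.} Let $\nu$ be the given interior divisor, with function field $\kappa$ and local equation $x$. For $F\neq0$, let $\ell(F)$ be the class of the restriction of $Fx^{-\nu(F)}$ in $\kappa^*\otimes\Q$. We write this group additively; its zero class consists of the roots of unity. Put $\ell_n=\ell(u_n)$.

If $X+Y=1$, then
\[
\nu(Y)\ell(X)=\nu(X)\ell(Y).
\]
Indeed, if one order is positive, the other function restricts to $1$ and both sides vanish. If one order is negative, the orders agree and $\ell(X)=\ell(Y)$. If both orders are zero, there is nothing to prove. Applied to (\ref{sym}), this gives
\begin{equation}\label{stein}
(qt)_n(p\ell)_n-(pt)_n(q\ell)_n=(pt)_n\ell(B_n)-(qt)_n\ell(A_n).
\end{equation}

Because $p$ and $q$ are palindromic of the same degree, there are integers $\omega_{ij}$ with
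\[
q(x)p(y)-p(x)q(y)=(1-xy)\sum_{i,j=0}^{k-1}\omega_{ij}x^iy^j.
\]
The matrix $\omega$ is skew-symmetric, and comparing coefficients of $x^k$ gives $\omega_{k-1,j}=e_{j+1}$. Replacing $y$ by $1/y$ and multiplying by $y^k$ shows that $\omega$, with its columns reversed, is the coefficient matrix of $(q(x)p(y)-p(x)q(y))/(y-x)$. This is the classical B\'ezout matrix, whose determinant is the resultant of $p$ and $q$ up to sign. Hence $\omega$ is invertible.

Put $W_n=\sum_{i,j}\omega_{ij}t_{n-i}\ell_{n-j}$. The left side of (\ref{stein}) equals $W_n-W_{n-1}$, and $W_{m-1}=0$. With $n'=m+N$ we obtain
\begin{equation}\label{W}
W_{n'-1}=\sum_{n=m}^{n'-1}\big((pt)_n\ell(B_n)-(qt)_n\ell(A_n)\big).
\end{equation}

\emph{Step 3: the orders just before the return.} We have $W_{n'-1}=\ell(G)$, where
\[
G=\prod_{j=0}^{k-1}u_{n'-1-j}^{\gamma_j},\qquad \gamma_j=\sum_i\omega_{ij}t_{n'-1-i}.
\]
By skew-symmetry, $\nu(G)=0$. By (\ref{W}), some positive power of the restriction of $G$ is constant, so the restriction itself is constant. The function $v_{n'}$ restricts to $-1$, and its exponent vector is the last row of $\omega$.

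By Step 1, $\gamma$ is a multiple of that row. Since $\omega$ is invertible,
\[
t_{n'-1}=\dots=t_{n'-k+1}=0,\qquad\gamma_j=t_{n'-k}\,e_{j+1}.
\]
As $\ell(v_{n'})=0$ and $b_{n'}=B_{n'}/A_{n'}$, it follows that
\begin{equation}\label{W2}
W_{n'-1}=-t_{n'-k}\big(\ell(B_{n'})-\ell(A_{n'})\big).
\end{equation}

Let $\mu=\pi_m$. By (\ref{trop}), $t_{m+j}=\mu T^*_j$ for $0\le j<N$. Also, for $m<n<n'$, the sum $t_n+t_{n-k}$ is an integer combination of $t_{n-1},\dots,t_{n-k+1}$. So the greatest common divisor of $k$ consecutive orders does not change in this range. It is $\mu$ for the block ending at $m$, and $|t_{n'-k}|$ for the block ending at $n'-1$. Hence $t_{n'-k}=\pm\mu$.

This proves the claims about $T$, and (\ref{fin}) follows from (\ref{free}). Finally, subtracting (\ref{W2}) from (\ref{W}) and dividing by $\mu$ gives
\[
\sum_{j=0}^N\big((pT)_j\,\ell(B_{m+j})-(qT)_j\,\ell(A_{m+j})\big)=0,
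\]
which is (\ref{conf}).
\end{proof}

\begin{lem}\label{L:GR}
Let $p,q$ be coprime and palindromic of degree $k$. Suppose that the coefficients are constant and that $C$ is not a root of unity. Then either there is no return, or the equation is of type III.
\end{lem}

\begin{proof}
If there is a return, (\ref{conf}) says that $C^{T(1)}$ is a root of unity, so $T(1)=0$. Then (\ref{fin}) gives $\xi'(1)=\eta'(1)=1-\sigma$. If $\sigma=1$, then $\xi'=\eta'=0$ and $p=q$, which is false. Hence $\sigma=-1$ and $\xi'(1)=\eta'(1)=2$.

Replace $z$ by $1/z$ in (\ref{fin}) and multiply by $z^N$. This shows that $z^{N-k}T(1/z)$, $z^N\xi'(1/z)$ and $z^N\eta'(1/z)$ also satisfy the conditions defining $T^*,\xi^*,\eta^*$ modulo $z^N$. By uniqueness, $\xi'$ and $\eta'$ are unchanged by this reversal. Therefore
\[
\xi'=z^r+z^{N-r},\qquad\eta'=z^s+z^{N-s},
\]
with $1\le r,s\le N/2$ and $r\ne s$. Now (\ref{fin}) reads $pT=-(1-z^r)(1-z^{N-r})$ and $qT=-(1-z^s)(1-z^{N-s})$.
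\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{T:class}]
Sufficiency in all three parts follows from Theorem \ref{T:sol}.

For necessity, Lemma \ref{L:red} shows that $g$ is cyclotomic and lets us pass to the reduced equation. This preserves the ratio $p/q$, the number $C$, and whether $e_k$ vanishes. It suffices to determine the type: then $p^\circ$ divides a polynomial in the table, so $p=gp^\circ$ is cyclotomic. We therefore assume that $p$ and $q$ are coprime.

Part (c) follows from Lemmas \ref{L:pos} and \ref{L:count}.

In part (a) we may assume $A,B>0$. Indeed, suppose $C$ is transcendental. Rescaling $u$ multiplies $A$ and $B$ by $\lambda^{p(1)}$ and $\lambda^{q(1)}$, so we can make one of them equal to $1$. The other is then transcendental, and a field automorphism of $\C$ makes it positive. These operations preserve degrees and the transcendence of $C$.

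If $e_k\ne0$, we now apply (c). If $e_k=0$, then $p$ and $q$ are palindromic by Lemma \ref{L:cyc}, and Lemmas \ref{L:GR} and \ref{L:count} finish the proof.

For (b), part (a) leaves only type III to exclude. In that type $e_k=0$, and $p,q$ are palindromic by Lemma \ref{L:cyc} applied with nonresonant constants. Take the $A_n$ and $B_n$ to be distinct prime numbers. Since $(pT)_0=-1$, condition (\ref{conf}) cannot hold, so there is no return. Lemma \ref{L:count} then gives type I or II, contradicting the behaviour of $p/q$ at infinity.
\end{proof}

For equations of the same shape as (\ref{src}), the answer holds for every positive choice of coefficients.

\begin{cor}\label{C:src}
Let $K\ge1$, let $M_n$ be any nonconstant monomial in $u_{n-1},u_{n-2},\dots$ with fixed nonnegative exponents, and let $a_n,b_n>0$. The equation
\[
u_n=\frac{a_nu_{n-K}}{1+b_nM_n}
\]
has zero entropy if and only if $M_n=u_{n-r}u_{n-2r}\cdots u_{n-K}$ for a divisor $r$ of $K$.
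\end{cor}

\begin{proof}
Here $p=1-z^K$ and $q(1)=e(1)>0$. If $\deg e\ge K$, Theorem \ref{T:class}(c) applies. Since $p/q$ vanishes at $z=1$, the only possibility is $p/q=1-z^r$. This means that $r$ divides $K$ and $e=z^r+z^{2r}+\dots+z^K$.

If $\deg e<K$, the backward recurrence $u_{n-K}=a_n^{-1}u_n(1+b_nM_n)$ is polynomial. The least degree among $K$ consecutive terms at least doubles after $K$ backward steps. So the inverse of the $n$-step map has degree at least $2^{\lfloor n/K\rfloor}$. A birational map $F$ of $\PP^K$ satisfies $\deg F^{-1}\le(\deg F)^{K-1}$, and hence the forward degrees also grow exponentially.
\end{proof}

\begin{rem}
The following cases illustrate Theorems \ref{T:class} and \ref{T:sol}.
\begin{itemize}
\item Equation (\ref{src}) is of type I with $r=1$ and $c_j=(-1)^j$. We get $\tau_{-2}=1/u_{-2}$ and
\[
\tau_n=\frac{1+bu_{-1}u_{-2}\sum_{i=0}^na^i}{a^{n+1}u_{-1}u_{-2}}\quad(n\ge-1),\qquad u_n=\prod_{j=0}^{n+2}\tau_{n-j}^{(-1)^{j+1}}.
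\]
Taking absolute values and shifting the index gives the formula of \cite{FG}.
\item The four equations listed in the Introduction are of type I, with $r=1,2,4,2$ respectively.
\item The equation $u_n=a/\big(u_{n-1}(u_{n-2}+b)\big)$ is of type II with $(r,s)=(3,2)$. The equation $u_n=au_{n-3}/(1+bu_{n-1}/u_{n-2})$ is of type III with $(N,r,s)=(4,1,2)$. In both, $u_n=\tau_{n-1}/\tau_n$.
\item For $u_n=a_nu_{n-3}/(1+b_nu_{n-1}u_{n-3})$, recurrence (\ref{trop}) gives $\xi^*=z+z^3+\cdots$. Thus $d_n\ge d_{n-1}+d_{n-3}$ for all positive coefficients.
\item Some condition on the coefficients is needed in Theorem \ref{T:class}(a). For $y_ny_{n-2}=y_{n-1}^2+1$, the quantity $(y_n+y_{n-2})/y_{n-1}$ is conserved, so the degrees grow at most linearly. The equation for $u=1/y$ has $C=1$ and $p/q=(1-z)^2/(1+z^2)$, which is not in the table.
\end{itemize}
\end{rem}

\subsection{Case of a general rational function}\label{S:R}

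We finally replace $a/(1+bM_2)$ by an arbitrary rational function of $M_2$. With $p$ and $e$ as before, consider
\begin{equation}\label{genR}
u_n^{[p]}=R\big(u_n^{[e]}\big),\qquad R(v)=\frac{a_0+a_1v+\dots+a_Iv^I}{1+b_1v+\dots+b_Jv^J},
\end{equation}
where $a_0,\dots,a_I,b_1,\dots,b_J$ are now algebraically independent constants. The case $(I,J)=(0,1)$ is (\ref{main}), and $(1,0)$ reduces to it under $u\mapsto1/u$.

\begin{thm}\label{T:R}
Let $I+J\ge2$. Equation (\ref{genR}) has zero entropy if and only if $I=J=1$, $p$ is cyclotomic, and
\begin{equation}\label{ep}
\frac ep=\pm z^r\qquad\text{or}\qquad\frac ep=\frac{z^r-z^s}{1-z^{r+s}}
\end{equation}
for positive integers $r\neq s$. In these cases the degrees grow at most polynomially.
\end{thm}

\begin{proof}
Suppose that the entropy is zero. Specialize $R$ to $a_0/(1+b_jv^j)$ or to $a_0+a_jv^j$. The specialized iterates are defined and nonzero, so their degrees are at most the generic ones. These specializations give (\ref{main}) for $u$ with $q=p+je$, and for $1/u$ with $q=p-je$, respectively. By Theorem \ref{T:class}(a), $p$ is cyclotomic, and $1+je/p$ is of the form $(P/Q)^{\pm1}$ for every nonzero $j$ with $-I\le j\le J$.

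For each ratio in the table, the first nonzero Taylor coefficient after the constant term is $\pm1$. For $1+je/p$ that coefficient is divisible by $j$. Hence $I=J=1$, and we have two ratios $1\pm e/p$ whose sum is $2$. At infinity, either both have a pole or both tend to $1$.

If both have a pole, their leading coefficients are opposite. The leading coefficient is $+1$ in type II, so one of the ratios is $1-z^r$. This is the first case of (\ref{ep}).

Otherwise both are of type III. For $P/Q$ of this type, put $c=\min(r,s)$, $x=|r-s|$ and $y=N-r-s$, all of which are positive. Direct expansion gives
\[
\frac PQ-1=\begin{cases}
\ \ \dfrac{z^c(1-z^x)(1-z^y)}{(1-z^c)(1-z^{x+y+c})}&\text{if } s<r,\\[3mm]
-\dfrac{z^c(1-z^x)(1-z^y)}{(1-z^{x+c})(1-z^{y+c})}&\text{if } r<s.
\end{cases}
\]
Our two ratios must be one of each kind, with the same $c$. Denote their remaining parameters by $(x,y)$ and $(x',y')$ respectively. A product of factors $1-z^i$ determines the multiset of its exponents, so
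\[
\{x,\ y,\ x'+c,\ y'+c\}=\{x',\ y',\ c,\ x+y+c\}.
\]
As $x'\le y'$, the number $y'+c$ exceeds $x'$, $y'$ and $c$. Hence $y'=x+y$. Removing this common entry and comparing again gives $x'+c=y'$. Therefore $\pm e/p=z^c(1-z^{x'})/(1-z^{x'+2c})$, which is the second case of (\ref{ep}).

Conversely, let $I=J=1$ and let $p$ be cyclotomic. If $e/p=\pm z^r$, then $w=u^{[p]}$ satisfies the Riccati equation $w_n=R(w_{n-r}^{\pm1})$, so its degree is bounded.

In the second case of (\ref{ep}), put $N=r+s$ and $w=u^{[p/(1-z^N)]}$. Then
\[
\frac{w_n}{w_{n-N}}=\frac{a_0w_{n-s}+a_1w_{n-r}}{w_{n-s}+b_1w_{n-r}},
\]
which is a reduction of the lattice modified KdV equation. Set $\tau_n^0=w_n$ and $\tau_n^1=1$ for $n<0$, and iterate (\ref{two}) with
\[
A_{(0)}=a_1,\qquad B_{(0)}=a_0,\qquad A_{(1)}=1,\qquad B_{(1)}=b_1.
\]
The quantity $w_{n-r}/w_{n-s}=u_n^{[e]}$ is not constant. By induction, all the $\tau_n^\chi$ are therefore nonzero and $w_n=\tau_n^0/\tau_n^1$. Lemma \ref{L:oct} gives $\deg w_n=O(n^2)$.

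In the two cases, $u=w^{[1/p]}$ and $u=w^{[(1-z^N)/p]}$ respectively. The coefficients of these series grow at most polynomially, and hence so does $\deg u_n$.
\end{proof}

\section{Conclusion}

We have classified the equations (\ref{main}) of zero entropy, for all orders and all integer exponents, when the coefficients are nonresonant constants or arbitrary sequences. They are the equations with $p$ cyclotomic and $p/q$ in the table of Section 2, type III being excluded for arbitrary sequences. Their solutions are
\[
u_n=\prod_{j=0}^{n+k}\tau_{n-j}^{-c_j},\qquad\sum_jc_jz^j=\frac Pp,
\]
where $\tau$ satisfies a linear or a Gale--Robinson recurrence. The formula of \cite{FG} and the extensions listed in the Introduction all belong to type I. Passing to a generic rational function of $M_2$ adds only the two families (\ref{ep}).

For any other exponents, an equation (\ref{main}) with constant coefficients can have zero entropy only if $C$ is algebraic. We have not classified these exceptional values in general.

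\end{document}
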